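\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TT}{\mathcal{T}}

\begin{document}
\title{Triangles in 4-critical graphs and\\ Erd\H os's relaxation of Steinberg's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $4$-critical graph with $n$ vertices and $t$ edge-disjoint triangles has at least $(3n+t-1)/2$ edges, which is tight.
We deduce that a planar graph with no cycles of length four, five or six is $3$-colorable
unless it has at least fourteen cycles of length seven that each share edges with three or more triangles.
\end{abstract}

\section{Introduction}

Erd\H os asked in 1991 (see~\cite{bib-steinberg93}) for the least $k$ such that
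forbidding cycles of length $4,\ldots,k$ makes a planar graph $3$-colorable.
Steinberg's Conjecture, which predicted $k=5$, was refuted by Cohen-Addad et al.~\cite{bib-cohen17+}, and
Borodin et al.~\cite{bib-borodin05+} proved that $k\le 7$.
So one question remains.
\begin{problem}
\label{pr-erdos}
Is every planar graph with no cycles of length four, five or six $3$-colorable?
\end{problem}
The known partial answers restrict the triangles that share an edge with a cycle of length seven.
The answer is positive if there are no such triangles~\cite{bib-borodin10+}, and also
if there are none in the exterior of the cycle~\cite{bib-jin17+}.
It is positive when cycles of length nine are forbidden as well~\cite{bib-kang16+},
which leaves at most one triangle at each cycle of length seven.
For line graphs of subcubic planar graphs, it follows from a computer-assisted theorem of Bonduelle and Kardo\v s~\cite{bib-bonduelle22+}.
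The survey~\cite{bib-borodin13} describes the earlier history.

We do not settle Problem~\ref{pr-erdos}.
We prove that the answer is positive when every cycle of length seven shares edges with at most two triangles,
even if thirteen cycles violate this condition (Corollary~\ref{cor-erdos}).
Cycles of length six that share no edge with a triangle can be allowed, and
the result has a version for the projective plane (Theorem~\ref{thm-main}).
The bound $k\le 7$ is a special case.

The coloring part of the argument does not use planarity.
Recall that a graph is \emph{$4$-critical} if it is not $3$-colorable but all its proper subgraphs are.
Kostochka and Yancey~\cite{bib-kostochka14+} showed that an $n$-vertex $4$-critical graph has at least $(5n-2)/3$ edges, and
Hamaker and Vatter~\cite{bib-hamaker23+} derived $k\le 8$ from this by counting.
We show that a $4$-critical graph with $t$ edge-disjoint triangles has at least $(3n+t-1)/2$ edges (Theorem~\ref{thm-density}).
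This is stronger than the bound of Kostochka and Yancey exactly when $t>(n-1)/3$.

Our proof uses the potential method of~\cite{bib-kostochka14+}, and
the reductions in Lemmas~\ref{lm-subsets} and~\ref{lm-triangle} are adapted from there.
Potentials that count disjoint triangles appear in the work of Liu and Postle~\cite{bib-liu17+} and
of Moore and Smith-Roberge~\cite{bib-moore23+},
who obtained better bounds for graphs with \emph{few} triangles.
Here the triangles enter with the opposite sign.

\section{Critical graphs}

All graphs are finite and simple.
A \emph{packing} in a graph $G$ is a set $\TT$ of pairwise edge-disjoint triangles of $G$.
Given a packing $\TT$, the \emph{potential} of a subgraph $H$ of $G$ is
\[\rho(H)=3|V(H)|-2|E(H)|+t(H),\]
where $t(H)$ is the number of triangles of $\TT$ contained in $H$.
For $R\subseteq V(G)$, we write $\rho(R)$ for $\rho(G[R])$.
An edge lies in at most one triangle of $\TT$, so adding an edge to $H$ decreases the potential.
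In particular,
\begin{equation}
\label{eq-induced}
\rho(V(H))\le\rho(H)\qquad\mbox{for every subgraph $H$ of $G$.}
\end{equation}

We want to show that $\rho(G)\le 1$ whenever $G$ is $4$-critical.
A \emph{minimal counterexample} is a $4$-critical graph $G$ with a packing $\TT$ such that $\rho(G)\ge 2$ and
$|V(G)|$ is as small as possible.
Like every $4$-critical graph, it has minimum degree at least three.
We establish two of its properties and then reach a contradiction by counting.

\begin{lemma}
\label{lm-subsets}
In a minimal counterexample $G$, every set $R\subsetneq V(G)$ with $|R|\ge 4$ satisfies $\rho(R)\ge 4$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $R$ be a largest proper subset of $V(G)$ with $|R|\ge 4$ and $\rho(R)\le 3$.

We first show that every vertex $v\notin R$ has at most one neighbor in $R$.
If $v$ has $j\ge 2$ neighbors in $R$, then
\[\rho(R\cup\{v\})\le\rho(R)+3-2j+\lfloor j/2\rfloor\le\rho(R).\]
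The choice of $R$ gives $R\cup\{v\}=V(G)$.
But then $j\ge 3$, and the same estimate yields $\rho(G)\le\rho(R)-2\le 1$, a contradiction.

As $R$ is a proper subset, $G[R]$ has a $3$-coloring $\varphi$ with colors $1$, $2$ and $3$.
Let $G'$ be obtained from $G-R$ by adding a new triangle $x_1x_2x_3$ and,
for each edge $uv$ of $G$ with $u\in R$ and $v\notin R$, the edge $x_{\varphi(u)}v$.
By the previous paragraph, the edges of $G$ with an end outside $R$ correspond bijectively to
the edges of $G'$ outside the triangle $x_1x_2x_3$.
Moreover, every triangle of $\TT$ that is not contained in $G[R]$ has at most one vertex in $R$.
These triangles therefore correspond to a packing $\TT'$ in $G'$.
Let $\rho'$ be the potential with respect to $\TT'$.

The graph $G'$ is not $3$-colorable.
Indeed, we could permute the colors of a $3$-coloring of $G'$ so that $x_i$ has color $i$ for each $i$, and
combine it with $\varphi$ into a $3$-coloring of $G$.
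Let $H$ be a $4$-critical subgraph of $G'$.
Since $|R|\ge 4$, the graph $H$ has fewer vertices than $G$, and so $\rho'(H)\le 1$.

Put $Y=V(H)\cap\{x_1,x_2,x_3\}$ and $S=V(H)\setminus Y$.
The set $S$ is non-empty because $H$ is not $3$-colorable, and
$Y$ is non-empty because $H$ is not a proper subgraph of $G$.
As a non-empty subgraph of a triangle, $H[Y]$ satisfies $\rho'(H[Y])\ge 3$.
Add to $G[R]$ the vertices of $S$ and the edges of $G$ that correspond to the edges of $H$ with an end in $S$.
The resulting subgraph of $G$ has potential $\rho(R)+\rho'(H)-\rho'(H[Y])$.
Hence, by~\eqref{eq-induced},
\[\rho(R\cup S)\le 3+1-3=1.\]
The choice of $R$ now forces $R\cup S=V(G)$, which contradicts $\rho(G)\ge 2$.
\end{proof}

\begin{lemma}
\label{lm-triangle}
In a minimal counterexample $G$, every triangle contains at most one vertex of degree three.
\end{lemma}

\begin{proof}
Suppose that $abc$ is a triangle in which $b$ and $c$ have degree three.
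Let $b'$ and $c'$ be the neighbors of $b$ and $c$, respectively, outside the triangle.

Assume first that $b'=c'$.
The set $\{a,b,c,b'\}$ spans at least five edges and at most one triangle of $\TT$, so its potential is at most three.
By Lemma~\ref{lm-subsets}, this set is $V(G)$.
Thus $G=K_4$ and $\rho(G)\le 1$, a contradiction.

So $b'\ne c'$.
Let $G'$ be obtained from $G-\{b,c\}$ by adding the edge $b'c'$ if it is not present.
In any $3$-coloring of $G'$, each of $b$ and $c$ has a color that does not appear on its two colored neighbors.
The coloring can fail to extend to $G$ only if $b$ and $c$ each have just one such color and it is the same for both.
This would require $b'$ and $c'$ to have the same color, which they do not.
Hence $G'$ is not $3$-colorable.

Let $H$ be a $4$-critical subgraph of $G'$.
Since $H$ is not a subgraph of $G$, it contains $b'c'$, and $b'c'\notin E(G)$.
By the minimality of $G$, the potential of $H$ with respect to the triangles of $\TT$ contained in $H$ is at most one.
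Deleting $b'c'$ increases this potential by two, so $\rho(V(H))\le 3$ by~\eqref{eq-induced}.
As $V(H)$ is a proper subset of $V(G)$ with at least four vertices, this contradicts Lemma~\ref{lm-subsets}.
\end{proof}

The bound on the number of edges follows.

\begin{theorem}
\label{thm-density}
If a $4$-critical graph has $n$ vertices, $m$ edges and $t$ pairwise edge-disjoint triangles, then
\[2m\ge 3n+t-1.\]
For every $t\ge 1$, equality holds for some planar $4$-critical graph.
\end{theorem}

\begin{proof}
If the inequality fails, there is a minimal counterexample $G$ with a packing $\TT$.
Let $d(v)$ be the degree of a vertex $v$, and let $t(v)$ be the number of triangles of $\TT$ containing $v$.
If $d(v)\ge 4$, then $d(v)-3\ge d(v)/4\ge t(v)/2$.
By Lemma~\ref{lm-triangle}, each triangle of $\TT$ has at least two vertices of degree at least four.
Therefore
\[2|E(G)|-3|V(G)|=\sum_{v}\bigl(d(v)-3\bigr)\ge\sum_{v:\,d(v)\ge 4}\frac{t(v)}{2}\ge|\TT|.\]
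This says that $\rho(G)\le 0$, a contradiction.

For the second claim, take vertices $x_0,\ldots,x_t$ and disjoint edges $y_iz_i$ for $1\le i\le t$.
Join both $y_i$ and $z_i$ to $x_{i-1}$ and $x_i$, and add the edge $x_0x_t$.
This planar graph arises from $t$ copies of $K_4$ by Haj\'os's construction, and so it is $4$-critical.
It has $3t+1$ vertices and $5t+1$ edges, and the $t$ triangles $x_iy_iz_i$ are disjoint.
\end{proof}

\section{Planar graphs}

It remains to combine Theorem~\ref{thm-density} with Euler's formula.
Call a cycle \emph{bad} if it has length six and shares an edge with a triangle, or
if it has length seven and shares edges with at least three triangles.

\begin{theorem}
\label{thm-main}
Let $G$ be a graph with no cycles of length four or five that has $p$ bad cycles of length six and $q$ bad cycles of length seven.
If $G$ is planar and $2p+q\le 13$, or if $G$ embeds in the projective plane and $2p+q\le 5$, then $G$ is $3$-colorable.
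\end{theorem}

\begin{proof}
The assumptions pass to subgraphs, so we may suppose for a contradiction that $G$ is $4$-critical.
If $G$ is planar, embed it in the sphere and set $\chi=2$.
Otherwise embed it in the projective plane and set $\chi=1$.
In both cases every face is an open disk, and $2p+q\le 8\chi-3$.

Since $G$ has no cycle of length four, each edge lies in at most one triangle.
So the triangles that bound faces form a packing $\TT$.
Call an edge \emph{plain} if it lies in no triangle of $\TT$, and call a face \emph{large} if its length is not three.
Let $n=|V(G)|$, $m=|E(G)|$ and $t=|\TT|$, and let $F$ be the number of large faces.
Euler's formula gives
\begin{equation}
\label{eq-euler}
F=\chi-n+m-t.
\end{equation}

For a vertex $v$, let $h(v)$ be the number of corners of large faces at $v$.
This equals the number of plain edges at $v$ plus the number of triangles of $\TT$ at $v$.
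As $v$ has degree at least three, we have $h(v)\ge 2$, and $h(v)\ge 3$ if $v$ is incident with two plain edges.
The \emph{weight} of a large face $f$ with boundary walk $v_1\cdots v_\ell$ is
\[w(f)=\ell-8+\sum_{i=1}^{\ell}\left(1-\frac{2}{h(v_i)}\right).\]
Each term of the sum is non-negative, and it is at least $1/3$ if both edges of the corner are plain.
The lengths of the large faces add up to $2m-3t$, and each vertex $v$ occurs $h(v)$ times on their boundary walks.
Using~\eqref{eq-euler} and Theorem~\ref{thm-density}, we obtain
\begin{equation}
\label{eq-total}
\sum_f w(f)=2(2m-3t)-8F-2n=2(3n-2m+t)-8\chi\le 2-8\chi.
\end{equation}

We now bound the weight of each large face $f$ from below.
Let $\ell$ be its length.
If $\ell\ge 8$, then $w(f)\ge 0$.

Suppose that $\ell\le 7$ and $f$ is bounded by a cycle, so that $\ell$ is six or seven.
No triangle of $\TT$ contains two edges of this cycle,
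since they would be consecutive on two faces and their common end would have degree two.
If the cycle has length six and is not bad, then all six corners lie between plain edges, and $w(f)\ge -2+6/3=0$.
If it has length seven and is not bad, then at most two of its edges are not plain.
At least three corners then lie between plain edges, and $w(f)\ge -1+3/3=0$.
If the cycle is bad, we use the bound $w(f)\ge\ell-8$.

Suppose finally that $\ell\le 7$ and the boundary walk of $f$ repeats a vertex.
The walk splits at this vertex into two closed walks, neither of which traverses an edge and immediately returns along it.
As there is no cycle of length four, both are triangles and $\ell=6$.
Neither triangle is in $\TT$, since otherwise $G$ would again have a vertex of degree two.
Hence all edges of $f$ are plain, and $w(f)\ge 0$.

No cycle bounds two faces, because $G$ has minimum degree at least three.
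It follows that $\sum_f w(f)\ge-(2p+q)\ge 3-8\chi$, which contradicts~\eqref{eq-total}.
\end{proof}

Setting $p=0$ gives the first of the following two partial answers to Problem~\ref{pr-erdos}.
The second allows three triangles at every cycle of length seven, at the price of a condition on cycles of length eight.

\begin{corollary}
\label{cor-erdos}
A planar graph with no cycles of length four, five or six is $3$-colorable if at least one of the following holds.
\begin{itemize}
\item[(a)] At most thirteen cycles of length seven share edges with three or more triangles.
\item[(b)] Each cycle of length seven shares edges with at most three triangles, and
           each cycle of length eight shares edges with at most six triangles.
\end{itemize}
\end{corollary}

\begin{proof}
Only (b) requires an argument.
Suppose that a $4$-critical plane graph satisfies (b), and use the notation of the previous proof with $\chi=2$.
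The graph is $2$-connected, so every face is bounded by a cycle.
For a large face $f$, let $\ell(f)$ be its length and let $\tau(f)$ be the number of its edges that are not plain.
These edges lie in distinct triangles.
Hence $3\ell(f)-\tau(f)-18\ge 0$: this follows from (b) if $\ell(f)$ is seven or eight, and
from $\tau(f)\le\ell(f)$ if $\ell(f)\ge 9$.
On the other hand, \eqref{eq-euler} and Theorem~\ref{thm-density} give
\[\sum_f\bigl(3\ell(f)-\tau(f)-18\bigr)=3(2m-3t)-3t-18F=6(3n-2m+t)-36<0,\]
a contradiction.
\end{proof}

\end{document}
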